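# A short proof of third-order optimality for Shiryaev–Roberts procedures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tartakovsky, Pollak and Polunchenko determined the minimax delay in the i.i.d. changepoint problem to within $o(1)$, and showed that suitably initialized Shiryaev–Roberts procedures attain it. We give a short proof of their theorem under the same hypotheses. Beyond elementary probability, it uses only Wald's identity and the classical limit theorem for the overshoot of a random walk. The proof also shows that every deterministic head start that tends to infinity more slowly than the threshold is third-order optimal.

## 1. The theorem

Under $P_\nu$, $0\le\nu\le\infty$, the observations $X_1,X_2,\dots$ are independent, with density $f$ up to time $\nu$ and density $g$ afterwards. Put
$$\Lambda_i=\frac{g(X_i)}{f(X_i)},\qquad Z_i=\log\Lambda_i,\qquad S_n=Z_1+\dots+Z_n,\qquad I=E_0Z_1 .$$
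**We assume throughout that $E_0Z_1^2<\infty$ and that $Z_1$ is non-arithmetic.** In particular $0<I<\infty$, and the post-change law is absolutely continuous with respect to the pre-change law.

Stopping times may use randomization independent of the observations. Define
$$\operatorname{SADD}(T)=\sup_\nu E_\nu(T-\nu\mid T>\nu),\qquad \Delta(\gamma)=\inf\{\operatorname{SADD}(T):E_\infty T\ge\gamma\},$$
where the supremum is over finite $\nu$ with $P_\infty(T>\nu)>0$. Write $\operatorname{ADD}_\infty(T)=\lim_{\nu\to\infty}E_\nu(T-\nu\mid T>\nu)$ when this limit exists.

The Shiryaev–Roberts procedure with threshold $A$ and initial law $\eta$ on $[0,\infty)$ is
$$R_0\sim\eta,\qquad R_{n+1}=(1+R_n)\Lambda_{n+1},\qquad T_A^\eta=\inf\{n\ge1:R_n\ge A\},$$
with $R_0$ independent of the observations. When $R_0=r$ is deterministic we write $R_n^r$ and $T_A^r$.

The quasi-stationary law $Q_A$ is the weak limit of $P_\infty(R_n^0\in\cdot\mid T_A^0>n)$ as $n\to\infty$. As in [12], it is assumed to exist. Only case (a) below needs this assumption.

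To define the constants, let $\tau_a=\inf\{n\ge1:S_n\ge a\}$ and $\kappa_a=S_{\tau_a}-a$. We use the following classical result [2, Chapter 3].

> **Overshoot theorem.** For a non-arithmetic random walk with positive mean and finite variance, $\tau_a$ has finite mean. As $a\to\infty$, $\kappa_a$ converges in law to a variable $\kappa$ that has a density, and the mean of $\kappa_a$ converges to $E\kappa<\infty$.

Apply it under $P_0$ and set $\zeta=Ee^{-\kappa}$ and $\varkappa=E\kappa$. Let $\pi$ be the limiting $P_\infty$-law of $R_n^0$, constructed in Section 2. Finally, put
$$V=\sum_{k\ge1}e^{-S_k},\qquad C(x)=E_0\log(1+x+V),\qquad C_\infty=\int C\,d\pi,$$
$$\Phi(A)=\frac{\log A+\varkappa-C_\infty}{I}.$$

**Theorem.** *Let $\gamma\to\infty$ and $A=\zeta\gamma$. Then*
$$\Delta(\gamma)=\Phi(\zeta\gamma)+o(1).$$
*Moreover,*
$$E_\infty T=\gamma(1+o(1)),\qquad \operatorname{SADD}(T)=\Phi(\zeta\gamma)+o(1)=\Delta(\gamma)+o(1)$$
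*for each of the following procedures:*

- **(a)** *$T=T_A^{Q_A}$;*
- **(b)** *$T=T_A^r$, where $r=r(\gamma)=o(\gamma)$, possibly constant, satisfies $\operatorname{SADD}(T_A^r)=\operatorname{ADD}_\infty(T_A^r)$;*
- **(c)** *$T=T_A^r$, where $r=r(\gamma)$ is any head start with $r\to\infty$ and $r=o(\gamma)$.*

### Previous results

Pollak [6] proved that the quasi-stationary start is minimax to within $o(1)$, a property called third-order optimality. Moustakides, Polunchenko and Tartakovsky [5] conjectured the same for a suitable deterministic head start $r(\gamma)$.

The expansion of $\Delta(\gamma)$ and cases (a) and (b) form the main theorem of Tartakovsky, Pollak and Polunchenko [12, §3.2]. Theirs is the only proof of the full statement that I know. The existence of a head start as in (b) is supported there numerically but not proved.

For finite $\gamma$, Polunchenko and Tartakovsky [10] give an example in which a deterministic head start is exactly minimax. Tajer [11] characterizes the finite-$\gamma$ minimax value through an infinite-dimensional linear program.

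### What is new

The main contribution is the proof. It needs none of the specialized theorems on which [12] rests.

| Used in [12] | Used here |
|---|---|
| Nonlinear renewal theory [13], with a separate estimate for early stopping | A pathwise comparison with $\tau_a$ (Lemma 1) |
| Kesten's tail theorem [3] and convergence of quasi-stationary laws [8] | Monotonicity and a square-root moment (Lemma 2) |
| Pollak's run-length theorem [7], with an extension to head starts | One identity, valid for every initial law (Lemma 3) |
| The optimality theorem of [9], which rests on Shiryaev's Bayes solution and on [6] | A coupling of two chains capped at $A$ (Lemma 4) |

Case (c) is, to my knowledge, also new, and it requires no additional argument. It proves the conjecture of [5] unconditionally, for example with $r=\log\gamma$. It does not assert that the worst changepoint is at infinity.

Several ideas are borrowed. Freezing the perturbation in Lemma 1 comes from Lai and Siegmund [4]. The stochastic comparison in Lemma 2 is that of Pollak and Siegmund [8]. The change of measure in Lemma 3 is in the spirit of Yakir [14]. Lemma 4 is essentially the lower bound of [9, 12] with a new proof, in which the multiplier is chosen by indifference, as for the Gittins index [1]. All four lemmas are proved in full.

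## 2. Preliminaries

Write $\lambda(\phi)=\int\phi\,d\lambda$, and write $\preceq$ for stochastic order. Let
$$K\phi(x)=E_\infty\phi\big((1+x)\Lambda_1\big)$$
be the pre-change transition kernel. It preserves monotonicity of functions and stochastic order of laws.

**Likelihood ratios.** For $\nu\le n$, the product $L_{\nu,n}=\Lambda_{\nu+1}\cdots\Lambda_n$ is the density of $P_\nu$ with respect to $P_\infty$ on the history up to time $n$. Here $L_{n,n}=1$. Solving the recursion gives
$$R_n=R_0L_{0,n}+\sum_{\nu=0}^{n-1}L_{\nu,n}.\tag{1}$$

Any $\lceil A\rceil$ consecutive observations with $\Lambda_i\ge1$ force an alarm, and $\Lambda_i\ge1$ has positive probability under both densities. So for fixed $A$, the mean of $T_A^\eta$ under each $P_\nu$ is bounded uniformly in $\eta$.

**Square-root moments.** Since $f\ne g$,
$$\rho:=\int\sqrt{fg}=E_\infty\Lambda_1^{1/2}=E_0\Lambda_1^{-1/2}<1.$$
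Put $B=\rho/(1-\rho)$. Reversing the order of the observations shows that, under $P_\infty$, $R_n^0$ has the law of $\sum_{k=1}^n\Lambda_1\cdots\Lambda_k$. Let $\pi$ be the law of the infinite sum. Subadditivity of the square root and (1) give
$$\pi(\sqrt x)\le B,\qquad E_0\sqrt V\le B,\qquad \eta K^n(\sqrt x)\le B+\rho^n\sqrt r\quad\text{if $\eta$ has mean $r$}.\tag{2}$$
Thus the infinite sum converges, $\pi K=\pi$, and $\delta_0K^n$ increases stochastically to $\pi$.

The function $C$ is positive, continuous and increasing. Since $\log(1+t)\le\sqrt t$, we have $C(x)\le\sqrt x+B$, so $C_\infty<\infty$.

**Conditional laws.** Define
$$D_A(x)=E_0T_A^x,\qquad z_A(x)=E_0\big[A/R^x_{T_A^x}\big]\in[0,1].$$
The function $D_A$ is nonincreasing, because $R_n^x$ is nondecreasing in $x$. For $T=T_A^\eta$ let
$$\mu_n=P_\infty(R_n\in\cdot\mid T>n),\qquad \bar\mu=\sum_{n\ge0}\frac{P_\infty(T>n)}{E_\infty T}\,\mu_n .$$
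Both are probability laws, and $\mu_0=\eta$. By the Markov property,
$$E_\nu(T-\nu\mid T>\nu)=\mu_\nu(D_A),\qquad E_\nu(A/R_T\mid T>\nu)=\mu_\nu(z_A).\tag{3}$$

## 3. Four lemmas

Unless stated otherwise, limits in this section are as $A\to\infty$, and initial laws may depend on $A$.

### After the change

**Lemma 1.** *If $\lambda_A$ are laws on $[0,\infty)$ with $\lambda_A(\sqrt x)=O(1)$, then*
$$\lambda_A(z_A)\to\zeta,\qquad I\,\lambda_A(D_A)=\log A+\varkappa-\lambda_A(C)+o(1).$$

*Proof.* Work under $P_0$ along an arbitrary sequence $A\to\infty$. Put $T=T_A^{\lambda_A}$ and $a=\log A$. By (1), for $n\ge1$,
$$\log R_n=S_n+\xi_n,\qquad 0\le\xi_n:=\log\Big(R_0+\sum_{k=0}^{n-1}e^{-S_k}\Big)\ \uparrow\ \xi:=\log(1+R_0+V).$$
Set $\chi=S_T+\xi_T-a$ and $Y=S_T+\xi-a$. By the definitions and Wald's identity,
$$E_0e^{-\chi}=\lambda_A(z_A),\qquad E_0Y=I\,\lambda_A(D_A)+\lambda_A(C)-a.$$
It therefore suffices to show that $Y$ is uniformly integrable and that $\chi$ and $Y$ both converge in law to $\kappa$.

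*Uniform integrability.* Since $\xi_n\ge0$, we have $T\le\tau_a$. The walk is below $a$ before $\tau_a$, so $S_T\le S_{\tau_a}$. Hence
$$0\le\chi\le Y\le\kappa_a+\xi .$$
The variables $\kappa_a$ are uniformly integrable, because they are nonnegative, converge in law to $\kappa$, and have means converging to $E\kappa$. The variables $\xi$ are uniformly integrable, and in particular tight, because $E_0e^{\xi/2}\le1+\lambda_A(\sqrt x)+B$.

*Convergence in law.* Fix $\varepsilon>0$ and $m\ge1$, and define
$$\sigma=\inf\{n>m:S_n+\xi_m+\varepsilon\ge a\},\qquad \kappa'=S_\sigma+\xi_m+\varepsilon-a.$$
Given the history up to time $m$, $\kappa'$ is the overshoot of a fresh random walk over the level $a-\varepsilon-S_m-\xi_m$. This level tends to infinity in probability, so $\kappa'$ converges in law to $\kappa$.

We have $\xi-\xi_m\le V_m:=\sum_{k\ge m}e^{-S_k}$. Consider the event
$$G=\{T>m,\ V_m\le\varepsilon,\ \kappa'>\varepsilon\}.$$
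On $G$,
$$S_n+\xi_n\le S_n+\xi_m+\varepsilon<a\quad(m<n<\sigma),\qquad S_\sigma+\xi_\sigma\ge a+\kappa'-\varepsilon>a.$$
So on $G$ we have $T=\sigma$, and therefore
$$\kappa'-\varepsilon\le\chi\le Y\le\kappa'.$$
Also $P_0(T\le m)\le P_0(\max_{n\le m}S_n+\xi\ge a)\to0$. Hence
$$\limsup P_0(G^c)\le P_0(V_m>\varepsilon)+P(\kappa\le\varepsilon).$$
Let $m\to\infty$ and then $\varepsilon\to0$. The right side tends to zero because $V<\infty$ almost surely and $\kappa$ has a density. Thus $\chi$ and $Y$ converge in law to $\kappa$. ∎

### Before the change

Let $\mathcal H$ be the set of continuous nondecreasing functions $[0,\infty)\to[0,1]$. Then $K\mathcal H\subset\mathcal H$. Call a family of laws $\lambda_A$ **warm** if it is asymptotically at least as large as $\pi$, in the sense that
$$\liminf\lambda_A(\phi)\ge\pi(\phi)\qquad\text{for all }\phi\in\mathcal H.$$
For example, point masses tending to infinity are warm.

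**Lemma 2.** *Let $\eta=\eta_A$ have mean $r=o(A)$.*

1. *For large $A$, every $\mu_n$ is well defined and $\mu_n\preceq\eta K^n$.*
2. *For any integers $n_A\ge0$, the family $\mu_{n_A}$ is warm if either $n_A\to\infty$ or $\eta_A$ is warm.*
3. *The family $Q_A$ is warm, and $Q_A$ has mean at most $B\sqrt A$.*

*Proof.* Put $p=(B+\sqrt r)/\sqrt A$. Then $p\to0$, and we take $A$ so large that $p<1$.

The law $\mu_{n+1}$ is $\mu_nK$ conditioned on $[0,A)$. If $\mu_n\preceq\eta K^n$, then $\mu_nK\preceq\eta K^{n+1}$. By (2) and Markov's inequality, the conditioning then discards mass at most $p$. Conditioning on $[0,A)$ makes a law stochastically smaller, so part 1 follows by induction.

The same bound on the discarded mass gives $\mu_{n+1}(\phi)\ge\mu_n(K\phi)-p$ for $\phi\in\mathcal H$. Fix $k$ and iterate this inequality $\min(n,k)$ times. Since $K^k\phi$ is nondecreasing, we obtain
$$\mu_n(\phi)\ge\begin{cases}K^k\phi(0)-kp,&n\ge k,\\ \eta(K^n\phi)-kp,&n<k.\end{cases}\tag{4}$$
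If $n_A\to\infty$, the first line eventually applies. If $\eta_A$ is warm, then for each of the finitely many $n<k$,
$$\liminf\eta_A(K^n\phi)\ge\pi(K^n\phi)=\pi(\phi)\ge K^k\phi(0).$$
In either case $\liminf\mu_{n_A}(\phi)\ge K^k\phi(0)$. Since $K^k\phi(0)\uparrow\pi(\phi)$ as $k\to\infty$, part 2 follows.

For part 3, take $\eta=\delta_0$ and let $n\to\infty$ with $A$ fixed. Then (4) gives $Q_A(\phi)\ge K^k\phi(0)-kp$ for every $k$, so $Q_A$ is warm. Part 1 and (2) give $Q_A(\sqrt x)\le B$. Since $Q_A$ is supported on $[0,A]$, its mean is at most $B\sqrt A$. ∎

### The mean time to false alarm

**Lemma 3.** *If $\eta=\eta_A$ has mean $r=o(A)$, then $E_\infty T_A^\eta\sim A/\zeta$.*

*Proof.* Put $T=T_A^\eta$. Multiply (1) by $A/R_n$, integrate over $\{T=n\}$ under $P_\infty$, and sum over $n$. Each factor $L_{\nu,n}$ changes the measure to $P_\nu$. Using (3), we get
$$A=E_0\Big[R_0\frac A{R_T}\Big]+\sum_{\nu\ge0}E_\nu\Big[\frac A{R_T};\,T>\nu\Big]=\eta(xz_A)+\bar\mu(z_A)\,E_\infty T.\tag{5}$$
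The term $\eta(xz_A)$ lies in $[0,r]$, and $\bar\mu(z_A)\le1$, so $E_\infty T\ge A-r$. By Lemma 2 and (2),
$$\bar\mu(\sqrt x)\le B+\frac{\sqrt r}{(1-\rho)E_\infty T}=O(1).$$
Lemma 1 now gives $\bar\mu(z_A)\to\zeta$, and (5) proves the claim. ∎

### Comparison with an arbitrary rule

For a stopping time with $0<E_\infty T<\infty$, let
$$J(T)=\frac1{E_\infty T}\sum_{\nu\ge0}E_\nu(T-\nu)^+.$$
This is the average of the conditional delays with weights $P_\infty(T>\nu)/E_\infty T$, so $J(T)\le\operatorname{SADD}(T)$. By (1),
$$J(T)\,E_\infty T=\sum_{n\ge0}\sum_{\nu=0}^nP_\nu(T>n)=E_\infty\sum_{n=0}^{T-1}(1+R_n^0).\tag{6}$$

**Lemma 4.** *Fix $A>0$. Every stopping time with $E_\infty T>E_\infty T_A^0$ satisfies $\operatorname{SADD}(T)\ge J(T_A^0)$.*

*Proof.* Replacing $T$ by $T\wedge N$ does not increase SADD, and it preserves the hypothesis when $N$ is large. So assume that $T$ is bounded.

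For $x\ge0$ define
$$u(x)=E_\infty\sum_{n=0}^{T_A^x-1}(c-1-R_n^x),\qquad v(x)=u(x\wedge A),$$
where $c$ is chosen so that $u(A)=0$. This is possible because $1\le E_\infty T_A^A<\infty$. The function $v$ is bounded and vanishes on $[A,\infty)$. Conditioning on the first observation gives
$$u(x)=c-1-x+Kv(x)\qquad(x\ge0).\tag{7}$$

We claim that $v$ is nonincreasing. For $x\le y\le A$, run the capped recursion
$$W_{n+1}=\min\{A,\ (1+W_n)\Lambda_{n+1}\}$$
from $x$ and from $y$ with the same observations. Then $W_n^x\le W_n^y\le A$ for all $n$. Applying (7) repeatedly and dropping the nonnegative terms $W_j^y-W_j^x$ gives
$$v(x)-v(y)\ge E_\infty\big[v(W_n^x)-v(W_n^y)\big].$$
Both chains equal $A$ at time $T_A^x$ and coincide afterwards. So the right side tends to zero as $n\to\infty$, which proves the claim.

It follows that $v\ge0$. By (7), $u$ is also nonincreasing, so $u\le0=v$ on $[A,\infty)$. Hence $u\le v$ everywhere, that is,
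$$c-1-x\le v(x)-Kv(x)\qquad(x\ge0).$$
Put $x=R_n^0$, sum over $n<T$, and take expectations. The right side telescopes to $v(0)-E_\infty v(R_T^0)\le v(0)$. By (6),
$$\big(c-J(T)\big)E_\infty T\le v(0)=\big(c-J(T_A^0)\big)E_\infty T_A^0.$$
Since $v(0)\ge0$ and $E_\infty T>E_\infty T_A^0$,
$$\operatorname{SADD}(T)\ge J(T)\ge c-\frac{v(0)}{E_\infty T}\ge c-\frac{v(0)}{E_\infty T_A^0}=J(T_A^0).$$
This proves the lemma. ∎

## 4. Proof of the theorem

**Lower bound.** For the start $\eta=\delta_0$, Lemma 2 gives $\mu_n\preceq\delta_0K^n\preceq\pi$ for all $n$. Hence $\bar\mu(\sqrt x)\le B$ and $\bar\mu(C)\le C_\infty$. By (3) and Lemma 1,
$$J(T_A^0)=\bar\mu(D_A)\ge\Phi(A)+o(1)\qquad(A\to\infty).$$
Fix $\varepsilon\in(0,1)$ and use the threshold $(1-\varepsilon)\zeta\gamma$. By Lemma 3, the mean time to false alarm is then less than $\gamma$ for large $\gamma$. So Lemma 4 applies to every $T$ with $E_\infty T\ge\gamma$, and gives $\Delta(\gamma)\ge\Phi((1-\varepsilon)\zeta\gamma)+o(1)$. Letting $\varepsilon\to0$,
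$$\Delta(\gamma)\ge\Phi(\zeta\gamma)+o(1).\tag{8}$$

**Delay from a warm start.** Let $\lambda_A$ be warm and fix $M>0$. Since $D_A(x)\le D_A(x\wedge M)$, Lemma 1 applied to the image of $\lambda_A$ under $x\mapsto x\wedge M$ gives
$$\begin{aligned}I\,\lambda_A(D_A)&\le\log A+\varkappa-\lambda_A\big(C(x\wedge M)\big)+o(1)\\&\le\log A+\varkappa-\pi\big(C(x\wedge M)\big)+o(1).\end{aligned}$$
The second inequality holds because $C(x\wedge M)/C(M)$ belongs to $\mathcal H$. Letting $M\to\infty$ and using monotone convergence,
$$\lambda_A(D_A)\le\Phi(A)+o(1).\tag{9}$$

**The three procedures.** Let $A=\zeta\gamma$. In each of (a), (b) and (c), the initial law has mean $o(A)$; for (a) this is part 3 of Lemma 2. Hence $E_\infty T\sim\gamma$ by Lemma 3.

By (3), $\operatorname{SADD}(T)=\sup_n\mu_n(D_A)\le D_A(0)<\infty$. Choose $n_A$ such that
$$\operatorname{SADD}(T)\le\mu_{n_A}(D_A)+1/A.$$
In cases (a) and (c) the initial laws are warm. In case (b) the supremum equals the limit as $n\to\infty$, so we may take $n_A\ge A$. In every case $\mu_{n_A}$ is warm by Lemma 2, and (9) gives
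$$\operatorname{SADD}(T)\le\Phi(\zeta\gamma)+o(1).$$
Conversely, (8) and $E_\infty T\sim\gamma$ give
$$\operatorname{SADD}(T)\ge\Delta(E_\infty T)\ge\Phi(\zeta E_\infty T)+o(1)=\Phi(\zeta\gamma)+o(1).$$

**The minimax value.** Apply what we have just proved to case (c), with $r=\log\gamma$ and with $(1+\varepsilon)\gamma$ in place of $\gamma$. For large $\gamma$ the resulting procedure satisfies $E_\infty T\ge\gamma$. Therefore
$$\Delta(\gamma)\le\Phi\big((1+\varepsilon)\zeta\gamma\big)+o(1).$$
Letting $\varepsilon\to0$ and combining with (8) gives $\Delta(\gamma)=\Phi(\zeta\gamma)+o(1)$. This completes the proof. ∎

## References

1. J. C. Gittins, Bandit processes and dynamic allocation indices, *J. Roy. Statist. Soc. B* 41 (1979), 148–177.
2. A. Gut, *Stopped Random Walks: Limit Theorems and Applications*, 2nd ed., Springer, 2009.
3. H. Kesten, Random difference equations and renewal theory for products of random matrices, *Acta Math.* 131 (1973), 207–248.
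4. T. L. Lai and D. Siegmund, A nonlinear renewal theory with applications to sequential analysis I, *Ann. Statist.* 5 (1977), 946–954.
5. G. V. Moustakides, A. S. Polunchenko and A. G. Tartakovsky, A numerical approach to performance analysis of quickest change-point detection procedures, *Statist. Sinica* 21 (2011), 571–596.
6. M. Pollak, Optimal detection of a change in distribution, *Ann. Statist.* 13 (1985), 206–227.
7. M. Pollak, Average run lengths of an optimal method of detecting a change in distribution, *Ann. Statist.* 15 (1987), 749–779.
8. M. Pollak and D. Siegmund, Convergence of quasi-stationary to stationary distributions for stochastically monotone Markov processes, *J. Appl. Probab.* 23 (1986), 215–220.
9. M. Pollak and A. G. Tartakovsky, Optimality properties of the Shiryaev–Roberts procedure, *Statist. Sinica* 19 (2009), 1729–1739.
10. A. S. Polunchenko and A. G. Tartakovsky, On optimality of the Shiryaev–Roberts procedure for detecting a change in distribution, *Ann. Statist.* 38 (2010), 3445–3457.
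11. A. Tajer, Pollak's minimax quickest change detection: non-asymptotic optimality, arXiv:2608.29491 (2026).
12. A. G. Tartakovsky, M. Pollak and A. S. Polunchenko, Third-order asymptotic optimality of the generalized Shiryaev–Roberts changepoint detection procedures, *Theory Probab. Appl.* 56 (2012), 457–484; arXiv:1005.1129.
13. M. Woodroofe, *Nonlinear Renewal Theory in Sequential Analysis*, SIAM, 1982.
14. B. Yakir, A note on the run length to false alarm of a change-point detection policy, *Ann. Statist.* 23 (1995), 272–281.
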